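\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}
\newtheorem*{thrmA}{Theorem 1}
\newtheorem*{thrmB}{Theorem 2}
\newtheorem*{coro*}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\s}{\sigma}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\SL}{\mathtt{ShortLex}}
\newcommand{\bp}{\tilde{*}}

\begin{document}
\title{Two conjectures on the well-ordering of three-strand braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laver conjectured that the $n$-strand braids acting on a given sequence of a free left distributive algebra are well-ordered by the Dehornoy ordering. We prove this for $n=3$ and show that the ordinal type is always $\omega^\omega$; the case $n\ge4$ remains open. The proof splits each such braid into syllables from which its position in the ordering can be read. We also settle the conjecture of Dehornoy, Fromentin and Gebhardt on the least positive conjugate of a three-strand braid.
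\end{abstract}
\maketitle

The positive braid monoid $B_n^+$ is well-ordered by the Dehornoy ordering \cite{La96}, with type $\omega^{\omega^{n-2}}$ \cite{Bu}. Fromentin \cite{Fr} obtained the same type for the dual braid monoid. He splits a braid into pieces with fewer strands, and shows that braids are compared first by the number of pieces, called the breadth, and then lexicographically. In his proof, two braids are compared through an explicit \emph{separator} lying between them.

The ordering originates in the action of braids on sequences from a free left distributive algebra. Positive braids act on every sequence. The set $D(T)$ of braids that act on a given sequence $T$ of length $n$ can be larger, because unexpected divisions may be possible. Laver conjectured that $D(T)$ is always well-ordered; see \cite{DDRW,De16,De18,LM13}. The corresponding question about left divisors is described as long-standing in \cite{Mi}. The case $n=2$ is immediate, and we know of no earlier proof for any larger $n$. Our main result is as follows.

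\begin{thrmA}
For every triple $T$ in a free left distributive algebra, on any number of generators, the subset $D(T)$ of $B_3$ is well-ordered by the Dehornoy ordering, with type $\omega^\omega$.
\end{thrmA}

\begin{coro*}
In the free left distributive algebra on one generator $x$, the left divisors of any element $a(b(cx))$ are well-ordered by iterated left division.
\end{coro*}

We stress that we do not prove Laver's conjecture for $n\ge4$, nor its variant in which the entries of $T$ are arbitrary braids.

Our second result settles in full a conjecture of Dehornoy, Fromentin and Gebhardt recorded in \cite{De16}. Here, as in \cite{Fr}, the ordering is the flipped one, in which $\s_2$ dominates $\s_1$. For $\beta$ in $B_3^+$, let $\mu(\beta)$ be the least positive conjugate of $\beta$, and put $\Delta=\s_1\s_2\s_1$.

\begin{thrmB}
For every $\beta$ in $B_3^+$, we have $\mu(\beta\Delta^2)=\s_2\s_1^2\s_2\cdot\mu(\beta)\cdot\s_1^2$.
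\end{thrmB}

The proof of Theorem~1 adapts the scheme of \cite{Fr} to a set that need not be a monoid. Separators first give control on left division. This yields a splitting of the braids of $D(T)$, which we analyse by breadth and then lexicographically. We rely on Laver's division theorem and on the free group representation used by Larue \cite{Lar}. The closest earlier work is the study of left division by Laver and Miller \cite{LM11}, and we make no claim of novelty for the lemmas of Section~\ref{S:Sep}, which are in its spirit. The elimination of peaks in Section~\ref{S:Main} goes back to Whitehead.

Section~\ref{S:Frame} collects the results we quote. Section~\ref{S:Sep} deals with separators. In Section~\ref{S:Key} we bound the number of successive unexpected divisions. Theorem~1 is proved in Section~\ref{S:Main}, and Theorem~2 in Section~\ref{S:Mu}.

\section{The general framework}\label{S:Frame}

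\subsection{The braid ordering}
A braid of $B_3$ is \emph{$\s_1$-positive} if it has an expression containing $\s_1$ but not $\s_1^{-1}$. We write $\beta<\gamma$ if $\beta^{-1}\gamma$ is $\s_1$-positive or is a positive power of $\s_2$. This is a left-invariant linear ordering \cite{De94}. The monoid $B_3^+$ is cofinal in $B_3$ and has type $\omega^\omega$ \cite{Bu}. A \emph{syllable} of a braid word is a maximal block $\s_i^n$ with $n\ne0$.

\subsection{The partial action}
Let $\A$ be the free algebra on one generator $x$ for the law $a(bc)=(ab)(ac)$. Unbracketed products are associated to the left. Free left distributive algebras are left cancellative \cite{De00}. We put
\[
(a,b,c)\bullet\s_1=(ab,a,c),\qquad (a,b,c)\bullet\s_2=(a,bc,b),
\]
and let $\s_i^{-1}$ act by the inverse partial map. A \emph{path from $T$} is a braid word $w$ such that $T\bullet w$ is defined, letter after letter. The result depends only on the braid represented by $w$ \cite{De00,De18}. The set of braids represented by paths from $T$ is $D(T)$.

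The \emph{height} on $\A$ is defined by $h(x)=0$ and $h(ab)=h(b)+1$. The height of a triple is the sum of the heights of its entries. Each letter $\s_i^{\pm1}$ changes it by $\pm1$. Hence
\begin{equation}\label{E:height}
\text{a path from $T$ made of negative letters has length at most $h(T)$.}
\end{equation}

\begin{exam}
We have $(a,b,a)\bullet\s_1^2\s_2^{-1}=(aba,a,b)$. Moreover, $(a,b,a)\bullet\s_1^2\s_2^2$ again has equal first and last entries. So $D(a,b,a)$ contains $(\s_1^2\s_2^2)^k\s_1^2\s_2^{-1}$ for every $k\ge0$.
\end{exam}

\subsection{Chains}
We use the following results of Laver \cite{La92,LM13}. The algebra $\A$ embeds in an algebra $\PP$ with a second, associative, operation $\circ$ satisfying
\[
(p\circ q)r=p(qr),\qquad p(q\circ r)=pq\circ pr,\qquad p\circ q=pq\circ p.
\]
As a semigroup under $\circ$, it is presented by the generators $\A$ and the relations $a\circ b=ab\circ a$. We have $pq\in\A$ if and only if $q\in\A$. The transitive relation generated by $p<pq$ and $p<p\circ q$ is a linear ordering of $\PP$, which restricts to iterated left division on $\A$. It satisfies
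\begin{equation}\label{E:order}
p<pq<p\circ q<pr\qquad\text{whenever $q<r$.}
\end{equation}
For $p\in\PP$ and $w\in\A$, we write $p\mid w$ if $w=py$ for some $y$. This implies $p<w$.

\begin{defi}
A \emph{chain} of length $n\ge1$ is a sequence $c_0,\dots,c_n$ in $\PP$ with $c_i=c_{i-1}y_i$ for $1\le i\le n$, where $y_{i+1}\le c_{i-1}$ for $1\le i<n$.
\end{defi}

\begin{thrm}[Laver's division theorem \cite{La92,LM13}]\label{T:div}
For $p\in\PP$ and $w\in\A$ with $p<w$, there is a unique chain from $p$ to $w$.
\end{thrm}

Along a chain we have $c_i\circ y_{i+1}\le c_i\circ c_{i-1}=c_{i-1}\circ y_i$. Therefore
\begin{equation}\label{E:chain}
c_0y_1\le c_n<c_0\circ y_1,
\end{equation}
and the first inequality is strict for $n\ge2$. We shall also need a known inequality.

\begin{lemm}\label{L:right}
For $a\in\A$ and $y\in\PP$, we have $y<ay$.
\end{lemm}

\begin{proof}
Put $a^{[1]}=a$ and $a^{[k+1]}=a\,a^{[k]}$. For each $b\in\A$ we have $b\,x^{[k]}=x^{[k+1]}$ for large $k$ \cite{De00,De18}. So the elements $x^{[k]}$ are cofinal in $\PP$. As $(bc)^{[k]}=b\,c^{[k]}$, we also get $a^{[k]}=x^{[k+h(a)]}$ for large $k$. If $ay\le y$ held, induction would give $a^{[k]}<y$ for all $k$, a contradiction.
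\end{proof}

\section{Separators}\label{S:Sep}

The elements $gy$ and $g\circ y$ will serve as separators. To prove their main property, we represent elements of $\PP$ by loops.

\subsection{Loops}
Let $F$ be the free group on $t_1,t_2,\dots$. Braids act on $F$ on the left: $\s_i$ maps $t_i$ to $t_it_{i+1}t_i^{-1}$ and $t_{i+1}$ to $t_i$, and it fixes the other generators. Each argument below involves finitely many generators. We may thus work in the fundamental group of a disk with sufficiently many punctures, based at a boundary point $*$.

Fix a lift $\bp$ of $*$ to the universal cover. The points $u\bp$ with $u\ne1$ lie on its boundary circle, and cutting this circle at $\bp$ orders them linearly. The resulting ordering $\prec$ of $F\setminus\{1\}$ is preserved by braids \cite{SW}. For $X=t_1\cdots t_k$ and $Y=t_{k+1}\cdots t_{k+l}$, the elements $X$, $XYX^{-1}$, $XY$ are represented by simple loops that meet only at $*$ and leave it in that order. We choose the orientation giving $X\prec XYX^{-1}\prec XY$.

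Let $\sh$ map each $\s_i$ to $\s_{i+1}$. The rules $\bar x=1$ and $\overline{ab}=\bar a\,\sh(\bar b)\,\s_1\,\sh(\bar a)^{-1}$ define a map from $\A$ to $B_\infty$ \cite{De94}. The braid
\[
\Pi(a_1,\dots,a_k)=\bar a_1\,\sh(\bar a_2)\cdots\sh^{k-1}(\bar a_k)
\]
is multiplied on the right by $\s_i$ when $(a_i,a_{i+1})$ is replaced by $(a_ia_{i+1},a_i)$. Hence, for $p=a_1\circ\dots\circ a_k$, the element $\partial p$ and the subgroup $G_p$ given by
\[
\partial p=\Pi(a_1,\dots,a_k)(t_1\cdots t_k),\qquad G_p=\Pi(a_1,\dots,a_k)\langle t_1,\dots,t_k\rangle
\]
depend only on $p$. For $q=b_1\circ\dots\circ b_l$ and $\Pi=\Pi(a_1,\dots,a_k,b_1,\dots,b_l)$, we find
\begin{equation}\label{E:loops}
\partial p=\Pi(X),\qquad\partial(pq)=\Pi(XYX^{-1}),\qquad\partial(p\circ q)=\Pi(XY).
\end{equation}
It follows that $p<q$ is equivalent to $\partial p\prec\partial q$, and that $\partial(p\circ q)=\partial(pq)\,\partial p$. Paths with linked endpoints on the boundary circle must meet, so we obtain the following fact.

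\begin{lemm}\label{L:link}
Assume $gy<b<g\circ y$, and choose any loops representing $\partial b$ and $\partial g$. The lift of the first one starting at $\bp$ meets the lift of the second one starting at $\partial(gy)\bp$.
\end{lemm}

Every $w\ne x$ in $\A$ can be written $a_1(a_2(\cdots(a_ex)))$ with $e=h(w)$. Its \emph{spine} $a_1\circ\dots\circ a_e$ is unchanged by the distributive law. Let $H_w$ be the group $G_p$ of the spine $p$, and put $H_x=\{1\}$. For $w\ne x$, the group $H_w$ is the fundamental group of a subdisk $\Sigma_w$ that meets the boundary only at $*$. By \eqref{E:loops}, $\partial w$ lies outside $H_w$ and is represented by a loop meeting $\Sigma_w$ only at $*$. Let $\tilde\Sigma_w$ be the component of the preimage of $\Sigma_w$ that contains $\bp$. It contains $u\bp$ exactly for $u\in H_w$.

\begin{lemm}\label{L:crit}
We have $p\mid w$ if and only if $\partial p\in H_w$.
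\end{lemm}

\begin{proof}
If $p\mid w$, the spine of $w$ begins with $p$, so $G_p\subseteq H_w$.

Conversely, assume $\partial p\in H_w$. The region $\tilde\Sigma_w$ lies on one side of the lift of $\partial w$ starting at $\bp$. The spine of $w$ is smaller than $w$, so this is the lower side. Hence $p<w$. Suppose the chain $p,py_1,\dots,w$ has length at least $2$. Then \eqref{E:chain} and Lemma~\ref{L:link} give lifts of $\partial w$ and $\partial p$ that meet and have no common endpoint. This is impossible, since the loops can be chosen disjoint except for their ends. So $p\mid w$.
\end{proof}

\subsection{Consequences for division}

\begin{prop}\label{P:sep}
If $g$ and $b$ divide $w$, and $gy\le b<g\circ y$ holds, then $gy$ divides $w$. In particular, if both ends of a chain divide $w$, then so do all its terms.
\end{prop}

\begin{proof}
We may assume $gy<b$. Represent $\partial g$ and $\partial b$ by loops in $\Sigma_w$. The two lifts in Lemma~\ref{L:link} meet, so both lie in $\tilde\Sigma_w$. Hence $\partial(gy)\in H_w$, and Lemma~\ref{L:crit} applies. The last statement follows from \eqref{E:chain} by induction.
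\end{proof}

\begin{lemm}\label{L:cancel}
Let $a,b,c,t$ lie in $\A$, and let $f,g$ lie in $\PP$.

$(i)$ If $g\mid b$ and $g\mid bc$, then $g\mid c$.

$(ii)$ If $af\mid ab$, then $f\mid b$.

$(iii)$ If $t<b$ and $t\mid bc$, then some element $g\ge t$ of $\PP$ divides both $b$ and $c$.
\end{lemm}

\begin{proof}
$(i)$ Let $\theta$ be the endomorphism $t_i\mapsto t_{i+1}$ of $F$. Let $e=h(b)$, and let $\Pi$ be the braid attached to a decomposition of the spine of $b$. Induction on $e$ gives $\bar b=\Pi\,\s_e\cdots\s_1\,\sh(\Pi)^{-1}$. Now $\sh(\Pi)\theta=\theta\,\Pi$, and $\s_e\cdots\s_1$ maps $t_{i+1}$ to $t_i$ for $i\le e$. So $\bar b\,\theta$ fixes $H_b$ pointwise. Also, $H_{bc}=\bar b\langle t_1,\theta(H_c)\rangle$. If $u$ lies in $H_b\cap H_{bc}$, then $\theta(u)=\bar b^{-1}(u)$ lies in $\langle t_1,\theta(H_c)\rangle$. Killing $t_1$ gives $u\in H_c$. Take $u=\partial g$ and use Lemma~\ref{L:crit}.

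$(ii)$ Write $f=f_1\circ\dots\circ f_l$ with $f_i\in\A$, so that $ab=(af_1)(\cdots((af_l)z))$ for some $z$. Applying $(i)$ $l$ times gives $z=az'$. Then $ab=a(fz')$, whence $b=fz'$.

$(iii)$ Let $g$ be the penultimate term of the chain from $t$ to $b$. It divides $b$, and it divides $bc$ by Proposition~\ref{P:sep}. Apply $(i)$.
\end{proof}

\subsection{Spirals}
A \emph{spiral} is a sequence $v_0,v_1,\dots$ in $\A$ with $v_{i+1}=v_iv_{i-1}$. Thus $\s_2^q$ maps $(a,v_1,v_0)$ to $(a,v_{q+1},v_q)$, and powers of $\s_1$ behave similarly. We have
\[
v_1<v_2<\dots<v_1\circ v_0=v_{i+1}\circ v_i,
\]
and $v_0<v_2$ by Lemma~\ref{L:right}. By distributivity and Lemma~\ref{L:cancel}$(i)$, an element that divides two consecutive terms divides all terms.

\begin{lemm}\label{L:spiral}
Let $(v_i)$ be a spiral, let $q\ge1$, and let $f\in\PP$ satisfy $\min(v_0,v_1)\le f\le v_q$.

$(i)$ If $f$ and $v_{q+1}$ divide $w$, then $v_q$ divides $w$.

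$(ii)$ If $f$ divides $v_{q+1}$, then $f=v_q$.
\end{lemm}

\begin{proof}
Take $j\ge1$ minimal with $f\le v_j$. If $f=v_j$, then $v_j,\dots,v_{q+1}$ is a chain. Otherwise we have $f\ge v_{j-1}$, so the chain from $f$ to $v_j$ remains a chain when $v_{j+1},\dots,v_{q+1}$ are appended. In both cases, $v_q$ is the penultimate term of the chain from $f$ to $v_{q+1}$. Now $(i)$ follows from Proposition~\ref{P:sep}, and $(ii)$ from uniqueness in Theorem~\ref{T:div}.
\end{proof}

\section{A Key Lemma}\label{S:Key}

\subsection{Hidden triples}
Both $\s_1^{-1}$ and $\s_2^{-1}$ act on $(a,b,c)$ exactly when $c\mid b$ and $b\mid a$. If also $c\mid a$, then Lemma~\ref{L:cancel}$(i)$ shows that the triple has the form $(c(b'a'),cb',c)$, which is $(c,b',a')\bullet\Delta$. The remaining case is the one to be understood.

\begin{defi}
A triple $(a,b,c)$ is \emph{hidden} if $c\mid b$, $b\mid a$ and $c\nmid a$. A positive word is \emph{$\Delta$-free} if it contains neither $\s_1\s_2\s_1$ nor $\s_2\s_1\s_2$.
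\end{defi}

In a $\Delta$-free word, all syllables except possibly the first and the last have exponent at least $2$. A positive word that is not $\Delta$-free represents a braid $\gamma\Delta$ with $\gamma$ positive. Hence every positive path ending at a hidden triple is $\Delta$-free.

\begin{lemm}\label{L:two}
A positive path that ends with $\s_2$ at a hidden triple is a power of $\s_2$. For a given $T$, at most one triple $T\bullet\s_2^q$ with $q\ge1$ is hidden.
\end{lemm}

\begin{proof}
Assume that $(a,v_{q+1},v_q)=(a,v_1,v_0)\bullet\s_2^q$ is hidden. By Lemma~\ref{L:spiral}$(i)$, none of $v_1,\dots,v_q$ divides $a$. So $(a,v_1,v_0)$ is not obtained by applying $\s_1$, and no smaller positive power of $\s_2$ leads from it to a hidden triple.
\end{proof}

\begin{lemm}\label{L:long}
Let $(a,b,c)=(v_1,y,v_0)\bullet\s_1\s_2^q$ with $q\ge2$.

$(i)$ If $a=c$, then $y=v_0$.

$(ii)$ If $(a,b,c)\bullet\s_1^p$ is hidden for some $p\ge1$, then $p=2$ and $a=c$.
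\end{lemm}

\begin{proof}
We have $(a,b,c)=(v_1y,v_{q+1},v_q)$.

$(i)$ Here $v_1\mid v_q$, so Lemma~\ref{L:spiral}$(ii)$ gives $q=2$. Then $v_1y=v_1v_0$.

$(ii)$ Let $(u_i)$ be the spiral with $u_0=b$ and $u_1=a$. By assumption, $c$ divides $u_p$ but not $u_{p+1}$. Since $c\mid u_0$, we deduce $c\nmid a$ and $p\ge2$.

Suppose $c<u_{p-1}$. By Lemma~\ref{L:cancel}$(iii)$, some $g\ge c$ divides $u_{p-1}$ and $u_{p-2}$, hence also $a$ and $b$. For $1\le i<q$ we then have
\[
v_iv_{i-1}\le g<v_{q+1}<v_i\circ v_{i-1}.
\]
Starting from $v_1\mid a$, Proposition~\ref{P:sep} shows successively that $v_2,\dots,v_q$ divide $a$. This contradicts $c\nmid a$.

So $c\ge u_{p-1}$. As $c<u_0<u_2$, this forces $p=2$ and $a\le c$. Suppose $a<c$, and let $af$ be the second term of the chain from $a$ to $c$. Both $a$ and $c$ divide $u_2=ab$. So $af\mid ab$, and $f\mid v_{q+1}$ by Lemma~\ref{L:cancel}$(ii)$. Since $f<af\le v_q$, Lemma~\ref{L:spiral}$(ii)$ gives $f<v_1$. By \eqref{E:chain} and \eqref{E:order}, we obtain $c<a\circ f<av_1$.

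On the other hand, $v_1y<c<v_1\circ v_0$ implies $y\le v_0$. If $y<v_0$, then
\[
av_1<a\circ v_1=v_1\circ y<v_2\le c.
\]
If $y=v_0$, then $a=v_2$, so $q\ge3$ and $av_1=v_3\le c$. Both cases contradict $c<av_1$.
\end{proof}

\subsection{Successive hidden triples}

\begin{lemm}\label{L:next}
Let $V=(a,v_1,v_0)$. Assume that $V\bullet\s_2^m$ and $V\bullet\gamma$ are hidden, where $m\ge1$ and $\gamma$ is a positive word that begins and ends with $\s_1$. Then one of the following holds:

\emph{(I)} $\gamma=\s_1$, $m=1$, $v_1<v_0$ and $v_0\mid a$;

\emph{(II)} $v_1=v_0$, and $V\bullet\gamma$ has the form $(cbc,cb,c)$ with $c<b$.
\end{lemm}

\begin{proof}
We have $v_0<v_{m+1}<a$. By Lemma~\ref{L:spiral}$(i)$,
\begin{equation}\label{E:gap}
\text{no divisor $f$ of $a$ satisfies $\min(v_0,v_1)\le f\le v_m$.}
\end{equation}

\smallskip\noindent\textbf{Case 1:} $\gamma=\s_1^p$. Let $(u_i)$ be the spiral with $u_0=v_1$ and $u_1=a$, so that $v_0\mid u_p$. If $p\ge2$, then $v_0<u_{p-1}$, and Lemma~\ref{L:cancel}$(iii)$ yields $g\ge v_0$ dividing every $u_i$. Then $g\mid a$ and $g<v_1\le v_m$, contrary to \eqref{E:gap}. So $p=1$ and $v_0\mid a$. Now \eqref{E:gap} gives $v_0>v_m$, and $v_0<v_2$ forces $m=1$. This is (I).

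\smallskip\noindent\textbf{Case 2:} $\gamma$ contains $\s_2$. As $\gamma$ is $\Delta$-free, Lemma~\ref{L:long}$(ii)$ applies to its last three syllables. It shows that $V\bullet\gamma=(c,b,c)\bullet\s_1^2=(cbc,cb,c)$ with $c\mid b$.

Call a syllable $\s_1^r$ of $\gamma$ \emph{critical} if the triple to which its last letter is applied has equal second and third entries. If the syllable starts at $(u_1,u_0,d)$, this means $u_{r-1}=d$ for the spiral $(u_i)$. By Lemma~\ref{L:long}$(i)$, the penultimate $\s_1$-syllable is critical.

Consider a critical syllable that is neither the first nor the last syllable of $\gamma$. It follows a letter $\s_2$, so $d<u_0<u_2$, and it has $r\ge2$. Hence $r=2$ and $u_1=d$. By Lemma~\ref{L:long}$(i)$ again, the preceding $\s_1$-syllable is critical. By induction, so is the first syllable. For that one we have $u_1=a>v_0=d$. Hence $r=1$ and $v_1=v_0$. This is (II).
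\end{proof}

\begin{prop}[Key Lemma]\label{P:key}
Let $\gamma_1\s_2^{-m_1}\cdots\gamma_r\s_2^{-m_r}$ be a path, with all $m_i\ge1$. Assume that each $\gamma_i$ is a positive word that ends with $\s_1$ at a hidden triple, and that $\gamma_i$ begins with $\s_1$ for $i\ge2$. Then $r\le3$.
\end{prop}

\begin{proof}
Each $\gamma_i$ with $i\ge2$ is of type (I) or (II) in Lemma~\ref{L:next}. It suffices to show that nothing can follow type (II), and that type (I) cannot follow type (I).

Type (II) ends at $(cbc,cb,c)$ with $c<b$. The letter $\s_2^{-1}$ leads to $(cbc,c,b)$, and it cannot be applied again. Type (II) cannot follow, because $c\ne b$. Type (I) would require $b\mid(cb)c$. As $b<cb$, Lemma~\ref{L:cancel}$(iii)$ would give a divisor $g\ge b$ of $c$, contradicting $c<b$.

Type (I) leads from $(a,v_1,v_0)$, where $v_1<v_0$ and $a=v_0z$, to $(av_1,a,v_0)$. A second step of type (I) would start at $(av_1,v_0,z)$ and would require $v_0<z$ and $z\mid av_1$. As $z<a$, Lemma~\ref{L:cancel}$(iii)$ would give a divisor $g\ge z$ of $v_1$. Then $v_1>z>v_0>v_1$, which is absurd.
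\end{proof}

\section{Proof of the main result}\label{S:Main}

\subsection{The splitting}

\begin{defi}
A word is \emph{taut} if it has the form
\[
\gamma_1\s_2^{-m_1}\cdots\gamma_r\s_2^{-m_r}\gamma_{r+1},\qquad 1\le r\le3,\quad m_i\ge1,
\]
where the $\gamma_i$ are $\Delta$-free positive words, $\gamma_1,\dots,\gamma_r$ end with $\s_1$, and $\gamma_2,\dots,\gamma_{r+1}$ begin with $\s_1$, except that $\gamma_{r+1}$ may be empty. The \emph{breadth} of a word is the number of its positive $\s_2$-syllables that lie between two $\s_1$-syllables. Its \emph{pattern} is the sequence of the indices and signs of its syllables.
\end{defi}

Taut words of bounded breadth have a bounded number of syllables, hence finitely many patterns. Let $X(T)$ be the set of braids represented by taut paths from $T$.

\begin{prop}\label{P:split}
For each $T\in\A^3$, there is a finite subset $E$ of $D(T)$ satisfying
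\[
D(T)=\bigcup_{\varepsilon\in E}\varepsilon\,\bigl(B_3^+\cup X(T\bullet\varepsilon)\bigr).
\]
\end{prop}

\begin{proof}
The right-hand side is always included in $D(T)$. Given $\beta\in D(T)$, choose a path $w$ from $T$ that represents $\beta$ and minimizes the sum of $3^{h(T\bullet w')}$ over all prefixes $w'$ of $w$. This path is freely reduced.

A \emph{peak} of $w$ is a factor $\s_i\s_j^{-1}$, where necessarily $i\ne j$. The triple between its two letters is hidden. Otherwise $\Delta^{-1}$ would act on that triple, and we could replace the peak with $\s_j^{-1}\s_i^{-1}\s_j\s_i$. This would exchange one triple, of height $h$ say, for three triples of heights $h-2$, $h-3$, $h-2$, and so decrease the sum.

Call maximal positive factors of $w$ \emph{ascents}, and maximal negative factors \emph{descents}. Say that a peak is \emph{direct} if it is $\s_1\s_2^{-1}$, and \emph{reverse} otherwise. By Lemma~\ref{L:two}, the ascent to a reverse peak is a power of $\s_2$. By the same lemma applied to $w^{-1}$, the descent from a direct peak is a power of $\s_2^{-1}$. As $w$ is reduced, a direct peak cannot be followed by a reverse one. So all reverse peaks come first. The Key Lemma, applied to factors of $w$ and of $w^{-1}$, shows that there are at most three peaks of each kind.

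Let $w_0$ be the prefix of $w$ made of the initial descent, if there is one, and of the ascents and descents at all reverse peaks. Each of these ascents is determined by its starting triple, by Lemma~\ref{L:two}. Each descent has finitely many possibilities, by \eqref{E:height}. So $w_0$ lies in a finite set that depends only on $T$.

If there is no direct peak, the rest of $w$ is positive. Otherwise it is taut, and only the conditions on the final ascent $\gamma_{r+1}$ remain to be checked. If $\s_2$ divided that braid on the left in $B_3^+$, we could rewrite $\gamma_{r+1}$ without changing the sum and then cancel $\s_2^{-1}\s_2$, contradicting minimality. So $\gamma_{r+1}$ is $\Delta$-free and does not begin with $\s_2$.
\end{proof}

\subsection{Comparing taut words}
We use the standard action of $B_3$ on the universal cover of the projective line. Write its points as pairs $(k,s)$ with $k\in\mathbb Z$ and $s\in[-\infty,\infty)$, ordered lexicographically. The action is given by
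\[
\s_2(k,s)=(k,s+1),\qquad
\s_1(k,s)=\begin{cases}(k,\,s/(1-s))&\text{for $s<1$,}\\(k+1,\,s/(1-s))&\text{for $s\ge1$,}\end{cases}
\]
where $s/(1-s)$ means $-1$ for $s=-\infty$ and $-\infty$ for $s=1$. Put $o=(0,-\infty)$. The generator $\s_2$ fixes $o$, while $\s_1$ moves $o$ up and moves no point down. So $\s_1$-positive braids move $o$ up. Therefore $\beta(o)<\beta'(o)$ implies $\beta<\beta'$.

Consider the closed intervals
\[
K_k=[(k,-\infty),(k,-1)],\quad I_k=[(k,-1),(k,0)],\quad J_k=[(k,1),(k+1,-1)].
\]
Note that $K_k\subset J_{k-1}$. In the coordinate $-1/s$, the interval $J_k$ is $[-1,1]$ and $\s_1$ is the translation by $1$. Hence, for $n\ge3$,
\begin{equation}\label{E:push}
\text{$\s_2^n(I_k)$ lies above $I_k$, and $\s_1^n(J_k)$ lies above $J_k$.}
\end{equation}

\begin{lemm}\label{L:pos}
Let $\eta$ be a final sequence of syllables of a taut word, and let $k$ be the breadth of $\eta$. Then $\eta(o)$ has first coordinate $k$. Moreover:

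$(i)$ if $\eta$ is nonempty and is preceded by the letter $\s_2$, then $\eta(o)\in I_k$;

$(ii)$ if $\eta$ is preceded by $\s_1$, then $\eta(o)$ lies in $J_{k-1}$ or in $J_k$, and the pattern of $\eta$ determines which.
\end{lemm}

\begin{proof}
We show the following by induction on the number of syllables of $\eta$.
\begin{itemize}
\item[(a)] If $\eta$ is empty, is a power of $\s_2$, or begins with $\s_2^{-1}$, then $\eta(o)\in K_k$.
\item[(b)] If $\eta$ begins with $\s_1$, then $\eta(o)\in K_k\cup I_k$; and $\eta(o)\in I_k$ unless $\eta$ begins with $\s_1\s_2$.
\item[(c)] If $\eta$ begins with a syllable $\s_2^q$, $q\ge1$, and contains $\s_1$, then $\eta(o)\in\s_2^q(I_k)$.
\end{itemize}
Item (a) holds because $\s_2$ fixes $o$ and $\s_2^{-m}$ maps $K_k\cup I_k$ into $K_k$. Item (c) follows from (b), since $\s_2\s_1\s_2$ does not occur.

For (b), write $\eta=\s_1^p\eta'$. If $\eta'$ is as in (a), use $\s_1^p(K_k)\subset I_k$. If $\eta'$ is as in (c), it has breadth $k-1$, and $q\ge2$ because $\s_1\s_2\s_1$ does not occur. So $\eta'(o)=(k-1,s)$ with $s\ge1$. Then $\eta(o)=(k,s/(1-ps))$, which lies in $K_k$ for $p=1$ and in $I_k$ for $p\ge2$.

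Now $(i)$ follows from (b), and $(ii)$ from (a) and (c).
\end{proof}

We shall use the standard fact that a finite union of well-ordered subsets of a linear order, each of type less than $\omega^j$, is well-ordered of type less than $\omega^j$.

\begin{prop}\label{P:lex}
Let $Y$ be a set of taut paths from $T$ that have the same pattern and differ only in their last $j$ syllables. Then the braids they represent form a well-ordered set of type less than $\omega^{j+1}$.
\end{prop}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Write the words of $Y$ as $g\,\s_i^n\,\eta$, where $g$ is fixed and $\eta$ has $j-1$ syllables. Let $Y_n$ be the set of braids obtained for a given $n$. By induction, it is well-ordered of type less than $\omega^j$.

If the syllable $\s_i^n$ is negative, then \eqref{E:height}, applied to $T\bullet g$, leaves finitely many values of $n$, and we are done. If it is positive, then $Y_n$ lies entirely below $Y_{n'}$ whenever $n'\ge n+3$. This is clear if $\eta$ is empty, and otherwise it follows from Lemma~\ref{L:pos} and \eqref{E:push}. So the union of the $Y_n$ over one residue class modulo $3$ is well-ordered of type at most $\omega^j$. There are three such classes.
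\end{proof}

\begin{proof}[Proof of Theorem 1]
Assume first $T\in\A^3$. By Lemma~\ref{L:pos}, a subset of $X(T)$ that is bounded above involves only taut words of bounded breadth, hence finitely many patterns. By Proposition~\ref{P:lex}, it is well-ordered of type less than $\omega^\omega$. The same holds for bounded subsets of $B_3^+$. By Proposition~\ref{P:split} and left invariance, it holds for every subset of $D(T)$ that is bounded above. So $D(T)$ is well-ordered of type at most $\omega^\omega$. It contains $B_3^+$, so equality holds.

For a free algebra on several generators, let $\pi$ be the homomorphism onto $\A$ that sends every generator to $x$. A path from $T$ is a path from $\pi(T)$. Hence $B_3^+\subseteq D(T)\subseteq D(\pi(T))$, and the result follows.
\end{proof}

\begin{proof}[Proof of the Corollary]
Put $T=(a,b,c)$. A left divisor of $a(b(cx))$ in $\A$ is the first factor in a decomposition of the spine $a\circ b\circ c$. By the presentation of $\PP$, it is the first entry of $T\bullet\beta$ for some $\beta\in D(T)$. That entry is a nondecreasing function of $\beta$ \cite{De94,De00}, so Theorem~1 applies.
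\end{proof}

\section{The least positive conjugate}\label{S:Mu}

In this section, $<$ is the flipped ordering, obtained by exchanging $\s_1$ and $\s_2$. A positive word can be written $\cdots\s_1^{e_3}\s_2^{e_2}\s_1^{e_1}$, with $e_1\ge0$ and all other exponents positive. Its \emph{code} is $(e_b,\dots,e_1)$. The code of a positive braid is the $\SL$-least code of a word representing it, sequences being compared by length and then lexicographically. We use three known results.
\begin{itemize}
\item The code of a braid satisfies $e_i\ge2$ for $3\le i<b$, and positive braids are ordered as their codes are \cite{Bu,De08}. The code of $\Delta^2$ is $(1,2,1,2)$.
\item Every conjugate of a positive braid is at least $1$ \cite{La96}.
\item The largest power of $\Delta$ dividing a conjugate of a positive braid is reached by iterated cycling \cite{EM}.
\end{itemize}

\begin{lemm}\label{L:rigid}
Let $j\in\{0,1\}$. Let $w$ be a positive word with $m\ge2$ syllables, all of exponent at least $2$, where $m\equiv j\pmod2$. Then no conjugate of $\Delta^jw$ is divisible by $\Delta^{j+1}$.
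\end{lemm}

\begin{proof}
No braid relation applies to a $\Delta$-free word, so such a word is the only positive expression of its braid, and that braid is not divisible by $\Delta$. Cycling $\Delta^jw$ therefore moves a prefix of $w$ to its end, with $\s_1$ and $\s_2$ exchanged if $j=1$. By the hypotheses on $w$, all words obtained by repeating this operation are $\Delta$-free.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $(e_b,\dots,e_1)$ be the code of $\gamma=\mu(\beta\Delta^2)$. It is the least code of a positive word representing a conjugate of $\gamma$. Since $\Delta^2$ is central, we have $\gamma\ge\Delta^2$, whence $b\ge4$.

Permuting a word cyclically and exchanging $\s_1$ with $\s_2$ both preserve the conjugacy class. If $b$ were odd, or $e_1$ zero, these operations would merge two syllables and shorten the code. So $b$ is even and $e_1\ge1$. Every cyclic permutation of the code is then the code of a word representing a conjugate. By Lemma~\ref{L:rigid}, some $e_i$ equals $1$, so minimality gives $e_b=1$.

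Next, we have $e_1\ge2$. Otherwise, moving the last letter to the front creates the prefix $\s_1\s_2\s_1^{e_{b-1}}$, which equals $\s_2^{e_{b-1}}\s_1\s_2$. The new word has $b-2$ syllables when read cyclically, contradicting minimality.

Moving the last letter to the front now shows that $\gamma$ is conjugate to
\[
\Delta\cdot\s_1^{e_{b-1}-1}\s_2^{e_{b-2}}\cdots\s_2^{e_2}\s_1^{e_1-1}.
\]
The $b-1$ displayed exponents are positive, and by Lemma~\ref{L:rigid} one of them is $1$. By moving syllables through $\Delta$, and exchanging the generators if necessary, we find a conjugate $\Delta\cdot\s_1\s_2^{f}\cdots\s_1^{f'}$ with $b-1$ syllables after $\Delta$. It is conjugate to $\s_2\s_1^2\s_2^f\cdots\s_1^{f'+1}$, whose code has length $b$ and begins with $(1,2)$. Hence $e_{b-1}=2$.

We have shown that $\gamma=\s_2\s_1^2\s_2\,\gamma'\,\s_1^2$ with $\gamma'$ positive. As $\s_2\s_1^2\s_2=\Delta^2\s_1^{-2}$, the braid $\gamma'$ is conjugate to $\beta$, so $\mu(\beta)\le\gamma'$. The flipped ordering is invariant under left multiplication and under right multiplication by $\s_1$. Therefore
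\[
\s_2\s_1^2\s_2\,\mu(\beta)\,\s_1^2\le\gamma.
\]
The left-hand side is a positive conjugate of $\beta\Delta^2$, so equality holds.
\end{proof}

\begin{rema}
Section~\ref{S:Sep} does not involve the number of strands, and peaks can be lowered in $B_n$ as in Proposition~\ref{P:split}. What is special to $n=3$ is the Key Lemma. With more strands, successive hidden triples may occur in different positions of the sequence, and we have no bound on their number. This is where our approach to the general case of Laver's conjecture stops.
\end{rema}

\end{document}
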